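\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Uniform asymptotics for the integrals of the tronqu\'ee solutions of the Painlev\'e II equation and of their Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai, Xu and Zhang found the large $s$ asymptotics of the integrals of the tronqu\'ee solutions of $q''=2q^3+sq-(2\alpha+\frac12)$ and of their Hamiltonians, for fixed $\alpha>-\frac12$ and fixed Stokes multiplier $\omega\ge0$. We obtain asymptotics, with the constant terms, that are uniform in all three variables on this whole range. The only requirement is that $\Lambda=|s|^{3/2}+|\alpha|+\ln^+|\omega|$ be large, and the error is $O(1/\Lambda)$. For the tau function, $\omega$ may be any complex number. The formulas involve a theta function, Barnes' $G$-function and elliptic integrals. They are derived from an exact representation of the tau function as a product over the spectrum of a radial quartic oscillator.
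\end{abstract}

\section{Introduction and statement of results}

We study the solutions $q(s)$ of the Painlev\'e II equation
\[
q''=2q^3+sq-(2\alpha+\tfrac12),\qquad \alpha>-\tfrac12,
\]
with Stokes multipliers $s_1=-e^{-2\pi i\alpha}$, $s_2=\omega$, $s_3=-e^{2\pi i\alpha}$. These tronqu\'ee solutions describe the soft edge of a unitary ensemble whose weight has a root singularity and a jump there \cite{IKO,WXZ}. The choice $\omega=0$ gives the generalized Hastings--McLeod solution.

\subsection{The two integrals and earlier work}

Put
\[
w(s)=-2^{1/3}q(-2^{1/3}s),\qquad u=\tfrac12(w'+w^2-s),\qquad H=-u^2+(w^2-s)u+2\alpha w .
\]
For $\omega\ge0$, Dai, Xu and Zhang \cite{DXZ} introduced two regularized integrals. The first, $I_1(s;\alpha,\omega)$, is the primitive of $q$, taken as a principal value at the poles. The second, $I_2(s;\alpha,\omega)$, is the primitive of $-H$. They are normalized by
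\begin{align*}
I_1&=-\tfrac{\sqrt2}{3}|s|^{3/2}-(\alpha+\tfrac14)\ln|s|+o(1),&&s\to-\infty,\\
I_2&=\tfrac43\alpha s^{3/2}+\alpha^2\ln s+o(1),&&s\to+\infty .
\end{align*}
Theorems 1.1 and 1.3 of \cite{DXZ} evaluate them at the opposite infinities, for fixed $\alpha$ and $\omega$. As $s\to-\infty$,
\begin{equation}\label{old0}
I_2(s;\alpha,0)=\frac{|s|^3}{12}-\Big(2\alpha^2-\frac18\Big)\ln|s|-\frac{\ln2}{24}-\zeta'(-1)+\ln\frac{G(1+2\alpha)}{(2\pi)^\alpha}+O(|s|^{-3/2}),
\end{equation}
and for real $\nu$,
\begin{multline}\label{old1}
I_2(s;\alpha,e^{2\pi\nu})=-\frac43\nu|s|^{3/2}-\frac{3\nu^2+\alpha^2}{2}\ln|s|-3(\nu^2+\alpha^2)\ln2+\pi\alpha\nu\\
-\ln\frac{G(1+\alpha+i\nu)G(1+\alpha-i\nu)}{G(1+2\alpha)}+O(|s|^{-3/2}\ln|s|).
\end{multline}
Here $G$ is Barnes' function. The arXiv version of \cite{DXZ} has an extra term $+\alpha$ in \eqref{old0}, which was corrected by Wang and Xu \cite{WX}.

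The tau function $\tau(s;\alpha,\omega)=e^{-I_2(s;\alpha,\omega)}$ is entire in $\omega$, as we shall see. For $\alpha=0$ and $0\le\omega\le1$ it is the thinned Tracy--Widom distribution, and \eqref{old0} goes back to \cite{TW,DIK}. For $\alpha=0$, Bothner and Buckingham \cite{BB} proved \eqref{old1} in the range $0\le-\nu<|s|^{1/2-\varepsilon}$. Bothner treated $-\ln\omega\ge\frac{2\sqrt2}3|s|^{3/2}-C\ln|s|$ in \cite{Bo1}, and the elliptic transition of the corresponding transcendent in \cite{Bo2}. Generalized Hastings--McLeod functions with a large parameter were analysed by Schmidt and Buckingham \cite{SB}. For fixed generic monodromy, the connection constants of the tau function were found by Its, Lisovyy and Prokhorov \cite{ILP} for the homogeneous equation, and by Iorgov, Lisovyy, Tamarin and Zhuravlov \cite{ILTZ} for the inhomogeneous one.

Formulas \eqref{old0} and \eqref{old1} have different leading orders, and neither survives when $\alpha$ or $|\ln\omega|$ is comparable with $|s|^{3/2}$. Our aim is to remove every restriction on the relative sizes of $s$, $\alpha$ and $\omega$.

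\subsection{The spectral curve}

Let $\Delta$ be the discriminant of
\[
P(z)=z^3+sz^2+Ez+\alpha^2 .
\]
Let $\cT$ be the set of $(s,E,\alpha)\neq0$ with $\alpha\ge0$ for which $P$ has real roots $e_1\le0\le e_2\le e_3$. Modulo the scaling $(s,E,\alpha)\mapsto(t^{2/3}s,t^{4/3}E,t\alpha)$, it is a triangle with vertices
\[
V_0:\ e_1=e_2=0,\qquad V_-:\ e_1=0,\ e_2=e_3,\qquad V_+:\ e_2=e_3=0 .
\]
Let $\cS=\{e_2=e_3\}$ be the side joining $V_-$, where $s<0$, to $V_+$, where $s>0$. On the interior $\cT^\circ$ define
\[
n=\frac1\pi\int_{e_2}^{e_3}\sqrt{-P}\,\frac{dz}z,\quad
v=-2\,\mathrm{P.V.}\!\int_{e_1}^{e_2}\sqrt{P}\,\frac{dz}z,\quad
a=\int_{e_2}^{e_3}\frac{dz}{\sqrt{-P}},\quad b=\int_{e_1}^{e_2}\frac{dz}{\sqrt P}.
\]
Since $\partial_En=-a/2\pi$ and $\partial_Ev=-b$, either $n$ or $v$ can replace $E$ as a coordinate. We put $\kappa=\partial v/\partial n=2\pi b/a$.

On $\cS$ we have $n=0$, and the double root $r$ solves $s=\alpha^2/r^2-2r$. We write $v_*(s,\alpha)$ for the value of $v$ there, and extend it evenly in $\alpha$. For example, $v_*(s,0)$ equals $\frac43s^{3/2}$ for $s>0$ and $-\frac{2\sqrt2}3|s|^{3/2}$ for $s<0$. Set
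\[
F(s,n,\alpha)=F_*-\int_0^nv\,dn,\qquad F_*=2\alpha^2\ln(2r)+\alpha^2-\frac23r^3-\frac{4\alpha^4}{3r^3}.
\]
With $g(x)=\frac12x^2\ln x-\frac34x^2$ and $\alpha_\pm=\alpha_\pm(v)=\alpha\pm iv/2\pi$, define
\begin{align*}
F_-&=F-g(n),&m_-&=n,\\
F_+&=F-g(n)-g(n+2\alpha),&m_+&=n(n+2\alpha),\\
F_0&=F+nv-g(\alpha_+)-g(\alpha_-),&m_0&=\alpha_+\alpha_-,
\end{align*}
\[
A_\pm=(4m_\pm/\Delta)^{1/12}(\pi/a)^{1/2},\qquad A_0=(4m_0/\Delta)^{1/12}(\pi/b)^{1/2}.
\]

\begin{pro}\label{pro:an}
As functions of $(s,n,\alpha)$, $F_\pm$ and $\ln A_\pm$ extend analytically to a scale-invariant neighbourhood of $\cS\setminus V_\mp$. As functions of $(s,v,\alpha)$, $F_0$ and $\ln A_0$ extend analytically to a scale-invariant neighbourhood of $\cT\setminus\cS$.
\end{pro}

These extensions give a meaning to the formulas below when $-\frac12<\alpha\le0$ or $v$ is complex. With $B(x)=(2\pi)^{-x/2}G(1+x)$, put
\begin{gather*}
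Z_-(n)=e^{\zeta'(-1)}\frac{B(n)}{B(2\alpha)}A_-e^{F_-},\qquad
Z_+(n)=\frac{B(n)B(n+2\alpha)}{B(2\alpha)}A_+e^{F_+},\\
Z_0(v)=\frac{B(\alpha_+)B(\alpha_-)}{B(2\alpha)}A_0e^{F_0}.
\end{gather*}

\subsection{Statement of results}

Write $(x;Q)_\infty=\prod_{j\ge0}(1-xQ^j)$. Ramanujan's theta function and its triple product are
\begin{equation}\label{jacobi}
\Theta(x,y)=\sum_{m\in\mathbb Z}x^{m(m+1)/2}y^{m(m-1)/2}=(-x;xy)_\infty(-y;xy)_\infty(xy;xy)_\infty .
\end{equation}
Let $\Lambda_0=|s|^{3/2}+|\alpha|$ and $\Lambda=\Lambda_0+\ln^+|\omega|$, where $\ln^+=\max(\ln,0)$. Put $\hat\omega=\omega+1$ if $s>0>\alpha$, and $\hat\omega=\omega$ otherwise. This shift matters only when $\alpha$ is very close to $-\frac12$.

\begin{thm}\label{thm:tau}
Fix a sufficiently small $\delta>0$. As $\Lambda\to\infty$, uniformly for $s\in\mathbb R$, $\alpha>-\frac12$ and $\omega\in\mathbb C$,
\begin{equation}\label{main}
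\tau(s;\alpha,\omega)=T_0\left\{\Theta\Big(\frac{T_1}{T_0},\frac{T_{-1}}{T_0}\Big)+O\Big(\frac1\Lambda\Big)\right\},
\end{equation}
where $T_0$ and $T_{\pm1}$ are as follows.
\begin{itemize}
\item[(a)] If $\ln|\omega|\le v_*+\delta\Lambda_0$, then $T_m=\hat\omega^{\ell+m}Z(\ell+m)$. Here $Z=Z_+$ for $s>0$, $Z=Z_-$ for $s\le0$, and $\ell\ge0$ is the least integer with $|\hat\omega|Z(\ell+1)\le Z(\ell)$. If $\ell=0$, then $T_{-1}=0$.
\item[(b)] If $\ln|\omega|\ge v_*+\delta\Lambda_0$, then $T_m=Z_0(\ln\omega+2\pi im)$, where $|\arg\omega|\le\pi$.
\end{itemize}
\end{thm}

Both integrals follow. We abbreviate the theta function in \eqref{main} by $\Theta$. A tilde means that $(\alpha,\omega)$ is replaced by $(\alpha+\frac12,-\omega)$.

\begin{thm}\label{thm:int}
As $\Lambda\to\infty$, uniformly for $s\in\mathbb R$, $\alpha>-\frac12$ and $\omega\ge0$, the quantity $\Theta$ is bounded above and below by positive constants, and
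\begin{align*}
I_2(s;\alpha,\omega)&=-\ln(T_0\Theta)+O(1/\Lambda),\\
I_1(-2^{1/3}s;\alpha,\omega)&=\ln\frac{|\widetilde T_0|}{T_0\Theta}+\ln\big|\widetilde\Theta+O(1/\Lambda)\big|-\frac{4\alpha+1}{12}\ln2 .
\end{align*}
\end{thm}

The second formula remains valid arbitrarily close to the poles of $q$.

\begin{rem}
The proof rests on an exact product formula for $\tau$ (Proposition \ref{pro:prod}). It does not use \eqref{old0} or \eqref{old1}, so it also gives a new evaluation of the Tracy--Widom constant. For $\alpha=0$ the oscillator in that formula is the commuting operator of Tracy and Widom \cite{TW}. The link between poles of Painlev\'e functions and anharmonic oscillators is due to Its and Novokshenov \cite{IN}; see also \cite{Ma}. Expressions of the type \eqref{main} are predicted by the formal expansions in \cite{EM,BLMST}. We do not treat complex $s$ or $\alpha$.
\end{rem}

\subsection{Applications}

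We spell out three special cases. The first allows $\alpha$ to grow in \eqref{old0}, the second extends \eqref{old1}, and the third describes the oscillatory regime.

\begin{cor}\label{cor}
Let $\delta>0$ be small and fixed, and let $\Lambda\to\infty$.
\begin{itemize}
\item[(i)] Uniformly for $s\le0$ and $\alpha>-\frac12$,
\[
I_2(s;\alpha,0)=-F_*+\tfrac1{24}\ln(4r^3+4\alpha^2)+\ln B(2\alpha)-\zeta'(-1)+O(1/\Lambda).
\]
\item[(ii)] For $s<0$, $\alpha>-\frac12$ and $|\alpha|+|\nu|\le\delta|s|^{3/2}$, formula \eqref{old1} holds uniformly with the error $O((1+|\alpha|+|\nu|)^3|s|^{-3/2})$.
\item[(iii)] Let $\alpha\ge0$, $v\ge v_*+\delta\Lambda_0$ and $\alpha+|v|\ge\delta\Lambda$, where $\omega=e^v$. Then
\[
\tau=\frac{e^{2\zeta'(-1)}}{B(2\alpha)}\Big(\frac4\Delta\Big)^{1/12}\Big(\frac\pi b\Big)^{1/2}e^{F+nv}\sum_{m\in\mathbb Z}e^{2\pi imn-2\pi^2m^2/\kappa}\,\big(1+O(1/\Lambda)\big).
\]
\end{itemize}
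\end{cor}

\subsection{Organization of the rest of this paper}

Section \ref{sec:RH} derives the product formula from the Riemann--Hilbert (RH) problem. Section \ref{sec:asy} gives uniform asymptotics for its factors and proves Proposition \ref{pro:an}. No local parametrices are needed there: the Gamma functions come from exact Wronskian identities. The theorems are proved in Section \ref{sec:proofs}. The appendices contain a lemma on holomorphic asymptotic expansions and some identities for elliptic integrals.

\section{The RH problem and a product formula}\label{sec:RH}

\subsection{The RH problem}

Let $\theta(z)=\frac23z^{3/2}+sz^{1/2}$. The Painlev\'e XXXIV RH problem asks for a matrix $\Psi_\omega(z;s)$, analytic off four rays oriented from left to right, with the jumps
\[
\begin{pmatrix}1&\omega\\0&1\end{pmatrix}\ \text{on }\mathbb R_+,\qquad
\begin{pmatrix}1&0\\e^{\pm2\pi i\alpha}&1\end{pmatrix}\ \text{on }\arg z=\pm\tfrac{2\pi}3,\qquad
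\begin{pmatrix}0&1\\-1&0\end{pmatrix}\ \text{on }\mathbb R_- .
\]
At infinity, with the Pauli matrices $\sigma_j$ and a complete expansion in $1/z$,
\[
\Psi_\omega=\begin{pmatrix}1&0\\i\chi_1&1\end{pmatrix}\big(I+O(1/z)\big)z^{-\sigma_3/4}\frac{I+i\sigma_1}{\sqrt2}e^{-\theta\sigma_3}.
\]
Near $0$, for $0<\pm\arg z<\frac{2\pi}3$, the first column is $z^\alpha$ times an analytic vector. The second is $z^{-\alpha}$ times an analytic vector, plus the first column multiplied by a constant independent of $s$. If $2\alpha\in\mathbb Z$, that constant is replaced by a linear function of $\ln z$.

We use the following facts from \cite[Sections 2 and 3.1]{DXZ}, valid for $s\in\mathbb R$ and $\omega\ge0$. Let $\psi_\omega$ be the $(1,1)$ entry, continued from $|\arg z|<\frac{2\pi}3$.
\begin{itemize}
\item[(R1)] The problem has a unique solution, of determinant $1$. Its second row is $-i\partial_s$ of the first, and the entries of the first row solve $\psi_{ss}=(z+2u+s)\psi$.
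\item[(R2)] The function $z^{-\alpha}\psi_\omega$ is entire and real on $\mathbb R$. Its value $\phi(s)$ at $0$ satisfies $\phi'=w\phi$.
\item[(R3)] We have $\psi_\omega\sim2^{-1/2}z^{-1/4}e^{-\theta}(1+\chi_1z^{-1/2}+\chi_2z^{-1}+\cdots)$ and $H=\chi_1+s^2/4$.
\item[(R4)] For $x>0$ and large $s$, $|\psi_0|+|\partial_s\psi_0|\le(s+x)^C(1+x^\alpha)e^{-\frac23(x+s)^{3/2}}$.
\end{itemize}
Expanding $\det\Psi_\omega=1$ at infinity gives
\begin{equation}\label{chi2}
2\chi_2=\chi_1^2+\partial_s\chi_1 .
\end{equation}

Write $\Psi=\Psi_0$ and $\psi=\psi_0$. For $f\in L^2(\mathbb R_+)$ define the row vector
\[
\mathcal Cf(z)=\frac1{2\pi i}\int_0^\infty\frac{f(y)\,(0,1)\Psi(y)^{-1}\Psi(z)}{z-y}\,dy .
\]
Its first entry is $Kf$, where, by (R1) and (R4),
\[
K(x,y)=\frac{\psi(x)\psi_s(y)-\psi_s(x)\psi(y)}{2\pi(x-y)}=\frac1{2\pi}\int_s^\infty\psi(x;t)\psi(y;t)\,dt .
\]
Thus $K\ge0$ is of trace class on $L^2(\mathbb R_+)$, and $\operatorname{tr}K\to0$ as $s\to+\infty$.

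We now follow the usual argument for integrable kernels \cite{IIKS}. The row $(1,0)\Psi_\omega\Psi^{-1}$ is analytic off $\mathbb R_+$, tends to $(1,0)$ at infinity and is $o(1/z)$ at $0$. Its additive jump is $\omega\psi_\omega(0,1)\Psi^{-1}$. Cauchy's formula gives
\begin{equation}\label{cauchy}
(1,0)\Psi_\omega=(1,0)\Psi-\omega\,\mathcal C\psi_\omega,\qquad\text{so}\qquad\psi_\omega=(1+\omega K)^{-1}\psi .
\end{equation}
Letting $z\to\infty$, we find that $H|_\omega-H|_0=-\frac\omega{2\pi}\int_0^\infty\psi\psi_\omega=\partial_s\ln\det(1+\omega K)$. By the normalization at $s=+\infty$,
\begin{equation}\label{det}
\tau(s;\alpha,\omega)=\tau(s;\alpha,0)\det(1+\omega K).
\end{equation}
Formulas \eqref{cauchy} and \eqref{det} define $\psi_\omega$ and $\tau$ for complex $\omega$. Then (R3) and \eqref{chi2} persist, with $H=\partial_s\ln\tau$.

\begin{lem}\label{lem:I1}
For $\omega\ge0$,
\[
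I_1(-2^{1/3}s;\alpha,\omega)=\ln\frac{|\tau(s;\alpha+\frac12,-\omega)|}{\tau(s;\alpha,\omega)}-\frac{4\alpha+1}{12}\ln2 .
\]
\end{lem}
\begin{proof}
This is the usual B\"acklund transformation. Let $R$ be the first row of $\Psi_\omega$. The row $z^{-1/2}(wR-R_s)\sigma_3$ has the jumps that belong to $(\alpha+\frac12,-\omega)$. By (R2), its first entry is $z^{\alpha+1/2}$ times an entire function, and its second is $O(|z|^{-\alpha-1/2})$ at $0$. Its expansion (R3) has $\chi_1+w$ in place of $\chi_1$.

So it satisfies \eqref{cauchy} for the new parameters. This gives $\partial_s\ln\tau(s;\alpha+\frac12,-\omega)=H+w$ for large $s$, and then for all $s$ by analyticity. The two sides of the lemma therefore have the same derivative $w$ and the same behaviour as $s\to+\infty$.
\end{proof}

\subsection{The oscillator}

Let $\vartheta=z\,d/dz$ and $W[f,h]=f\vartheta h-h\vartheta f$. For complex $(s,E,\alpha)$ consider
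\begin{equation}\label{osc}
\vartheta^2f=P(z)f .
\end{equation}
The substitution $z=x^2$ turns this into the radial quartic oscillator. It has unique solutions with
\begin{equation}\label{f0}
f_0\sim z^{-3/4}e^{-\theta}\big(1+(E-\tfrac{s^2}4)z^{-1/2}+\cdots\big)\quad(|\arg z|<\pi),\qquad
f_\pm\sim z^{-3/4}e^{\theta}\quad(|\arg z\mp\tfrac{2\pi}3|<\pi).
\end{equation}
Define the Stokes multiplier $\Omega$ by $f_+-f_-=i\Omega f_0$. Then $W[f_+,f_-]=2i\Omega$. Let $\varphi_\alpha=z^\alpha(1+O(z))/\Gamma(1+2\alpha)$ be the Frobenius solution, and put
\[
D=W[f_0,\varphi_\alpha],\qquad D_\pm=W[f_\pm,\varphi_\alpha],\qquad D^\#_\pm=W[f_\pm,\varphi_{-\alpha}].
\]
The next lemma collects relations of a kind familiar from \cite{Si,DT}.

\begin{lem}\label{lem:W}
The functions $\Omega,D,D_\pm$ are entire of finite order in $(s,E,\alpha)$, and
\begin{equation}\label{wr}
D_+-D_-=i\Omega D,\qquad \pi D_\pm D_\mp^\#=1-\Omega e^{\pm2\pi i\alpha}.
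\end{equation}
For real $s,E$ and $\alpha>-\frac12$, $\Omega$ is real and $D_-=\overline{D_+}\ne0$. With $\xi=e^{2\pi i/3}$, and up to factors of the form $e^{ic\alpha+ic'}$ with real constants $c,c'$,
\begin{equation}\label{rot}
D(s,E)=D_-(\xi^2s,\xi E),\qquad D_-(s,E)=D_+(\xi^2s,\xi E).
\end{equation}
\end{lem}
\begin{proof}
Let $L=2+|s|+|E|+|\alpha|$. The Volterra equations for $f_0,f_\pm$ can be solved by iteration for $|z|\ge L^C$. The Frobenius series converges geometrically for $|z|\le L^{-C}$ when $2\alpha$ stays away from the negative integers. Gronwall's inequality in between, and the maximum principle in $\alpha$, give a bound $\exp L^{C'}$.

The first identity in \eqref{wr} is clear. For the second, let $f^*(z)=f_+(e^{2\pi i}z)$. Then $W[f^*,f_-]=2i$, as one sees on $\arg z=-\pi$. Also $W[\varphi_\alpha,\varphi_{-\alpha}]=-\sin(2\pi\alpha)/\pi$. Pl\"ucker's relation for the pairs $(f_+,f_-)$ and $(f^*,f_-)$ gives
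\begin{align*}
D_+D_-^\#-D_+^\#D_-&=-2i\Omega\sin(2\pi\alpha)/\pi,\\
e^{-2\pi i\alpha}D_+D_-^\#-e^{2\pi i\alpha}D_+^\#D_-&=-2i\sin(2\pi\alpha)/\pi .
\end{align*}
Solving this system proves \eqref{wr}.

For real parameters, $f_-=\overline{f_+}$ on $\mathbb R_+$. If $D_+=0$ and $\alpha>-\frac12$, then $f_+$, $f_-$ and $f^*$ are all multiples of $\varphi_\alpha\ne0$, which contradicts $W[f^*,f_-]=2i$. Finally, \eqref{rot} follows from the substitutions $z\mapsto\xi z$ and $z\mapsto\xi^{-2}z$.
\end{proof}

Let $s$ be real and $\alpha>-\frac12$. With $f=z^\alpha h$, equation \eqref{osc} reads
\begin{equation}\label{SL}
(z^{1+2\alpha}h')'=z^{2\alpha}(z^2+sz+E)h .
\end{equation}
The zeros of $D$ are the eigenvalues of this Sturm--Liouville problem on $\mathbb R_+$, with $h$ regular at $0$. They are real and simple, and they depend analytically on $(s,\alpha)$. We order them as $E_0>E_1>\cdots$.

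At an eigenvalue, $z^2+sz+E$ is negative somewhere on $\mathbb R_+$, since otherwise $h$ would increase. If $\alpha\ge0$, the same holds for $P$. Hence $E_0$ lies below the value of $E$ on $\cS$ that corresponds to $(s,\max(\alpha,0))$.

\subsection{The product formula}

\begin{pro}\label{pro:prod}
Let $s\in\mathbb R$ and $\alpha>-\frac12$. The numbers $\lambda_k=-1/\Omega(E_k)$ are positive and distinct, and
\begin{equation}\label{prod}
\tau(s;\alpha,\omega)=\tau(s;\alpha,0)\prod_{k\ge0}(1+\omega\lambda_k).
\end{equation}
Moreover $\tau_s\ne0$ and $\tau_{ss}=2E_k\tau_s$ at $\omega=-1/\lambda_k$.
\end{pro}
\begin{proof}
Let $Kf=\lambda f$ with $\lambda>0$ and $f\ne0$, and put $R=(R_1,R_2)=\mathcal Cf$. Then $R$ has the jumps of $\Psi_{-1/\lambda}$. For $|\arg z|<\frac{2\pi}3$, the entry $R_1=\lambda f$ is $z^\alpha$ times an entire function. The form of the second column of $\Psi$ gives $R_2=O(|z|^{-|\alpha|}\ln|z|)$ at $0$. At infinity,
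\[
R\sim z^{-3/4}\big(\gamma(z^{-1/2})e^{-\theta},\ -i\gamma(-z^{-1/2})e^{\theta}\big)
\]
for a formal power series $\gamma$. If $\gamma=0$, all moments of $f\psi$ vanish. Since $f\psi$ decays faster than any exponential, this would force $f=0$. So $\gamma\ne0$.

The Wronskians $W[R_1,R_2]$ and $W[\vartheta R_1,\vartheta R_2]$ have no jumps. They are $o(1/z)$ at $0$, because $2\alpha>-1$, and so they are entire. If $\gamma$ vanishes to order $j$, the first is asymptotic to a nonzero multiple of $z^{-j}$. Hence $\gamma(0)\ne0$, and this Wronskian is a nonzero constant. In particular $\lambda$ is simple, since otherwise some eigenfunction would have $\gamma(0)=0$.

It follows that $\vartheta^2R=\hat PR$ with $\hat P$ entire. The expansion at infinity gives $\hat P=z^3+sz^2+O(z)$. The Wronskian does not vanish at $0$, so $z^{-\alpha}R_1$ does not, and $\hat P(0)=\alpha^2$. Thus $\hat P=P$ for some $E$. For $0<\pm\arg z<\frac{2\pi}3$ we have $R=\gamma(0)(f_0,-if_\pm)$. So $D(E)=0$, and the jump on $\mathbb R_+$ gives $\Omega(E)=-1/\lambda$.

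Conversely, let $D(E)=0$. Define $R=(f_0,-if_\pm)$ in the same two sectors, and continue it across $\arg z=\pm\frac{2\pi}3$ by the jumps of $\Psi$. For $x<0$, expand $f_0(x\pm i0)$ in the basis $f_+(x+i0)$, $f_-(x-i0)$. The asymptotics \eqref{f0} fix one coefficient in each expansion, and $f_0(x+i0)=e^{2\pi i\alpha}f_0(x-i0)$ fixes the other. The result is
\[
f_0(x+i0)=e^{2\pi i\alpha}f_0(x-i0)=-ie^{2\pi i\alpha}f_+(x+i0)+if_-(x-i0).
\]
This says that $R$ has the jump of $\Psi$ on $\mathbb R_-$, and that its entries are $O(z^{-3/4}e^{\mp\theta})$ in all four sectors. Cauchy's formula for $R\Psi^{-1}$ gives $R=-\Omega\,\mathcal Cf_0$. Hence $\Omega\neq0$ and $Kf_0=-\Omega^{-1}f_0$. Now \eqref{prod} follows from \eqref{det}.

By \eqref{cauchy}, the residue of $\psi_\omega$ at $\omega=-1/\lambda_k$ is a multiple of $f_0$. The multiple is nonzero, because $\gamma(0)$ is a constant times $\int f\psi$. Put $\check\tau=e^{-s^3/12}\tau$. By (R3) and \eqref{chi2}, $\chi_1=\check\tau_s/\check\tau$ and $\chi_2=\check\tau_{ss}/(2\check\tau)$. Comparing their residues with \eqref{f0} gives $\check\tau_s\ne0$ and $\check\tau_{ss}/(2\check\tau_s)=E_k-s^2/4$. This is the last assertion.
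\end{proof}

\section{Asymptotics of the spectrum}\label{sec:asy}

Write $(s,E,\alpha)=(\eps^{-2/3}S,\eps^{-4/3}\mathcal E,\eps^{-1}A)$ and let $\eps\to0$. ``Near'' a point or a compact set always means in a complex neighbourhood, independent of $\eps$, in the variables $(S,\mathcal E,A)$. All estimates are locally uniform.

A holomorphic function is a \emph{symbol} if it has a complete expansion $\eps^{-1}h_0+\eps h_1+\eps^3h_2+\cdots$ with holomorphic coefficients. A holomorphic function $h$ is \emph{tame} if it has no zeros and $\ln|h|=O(\eps^{-C})$ for some $C$. We use two principles.
\begin{itemize}
\item[(T1)] If a product of two holomorphic functions bounded by $\exp\eps^{-C}$ is tame, then so is each factor.
\item[(T2)] If $h$ is tame on a simply connected domain and $\ln h$ is a symbol on some ball in it, then $\ln h$ is a symbol on the whole domain.
\end{itemize}
The first is obvious. The second follows from Lemma \ref{lem:vit}, because a bound for $\re\ln h$ gives one for the gradient of $\ln h$.

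Put $\Gamma_\eps(x)=(2\pi)^{-1/2}\eps^x\,\Gamma(\frac12+x)$. When $\eps x$ stays away from $(-\infty,0]$, Stirling's formula shows that
\begin{equation}\label{stir}
\ln\Gamma_\eps(x)=g'(x)+x\ln\eps-\frac1{24x}+\cdots
\end{equation}
is a symbol in $\eps x$. The functions in Lemma \ref{lem:W} are bounded by $\exp\eps^{-C}$. Suppose that $\eps x$ is a local coordinate and that one of them vanishes at the poles of $\Gamma_\eps(x)$. Then its product with $\Gamma_\eps(x)$ has a bound of the same type, by the maximum principle.

\subsection{WKB analysis}

The formal solutions of \eqref{osc} are $p^{-1/2}\exp(\pm\int p\,dz/z)$, where
\begin{equation}\label{wkb}
p=\sqrt P+\Big(\frac{\vartheta^2P}{8P^{3/2}}-\frac{5(\vartheta P)^2}{32P^{5/2}}\Big)+\cdots .
\end{equation}
After the rescaling $z\mapsto\eps^{-2/3}z$, this is a series in odd powers of $\eps$.

We use the Liouville--Green theorem \cite[Chapter 10]{Ol} in the following form. Take a path to infinity that avoids the zeros of $P$ and on which $\re\int\sqrt P\,dz/z$ is monotone. The solution that is recessive at the infinite end, and its derivative, are given on this path by any truncation of the formal solution. The relative error has the order of the first omitted term. If $A\ne0$, the path may end at $z=0$.

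Let $\mathcal A$ be the arc $\{(-e^{it},0,0):|t|\le\pi/3\}$, which passes through $V_0$. Put
\[
y=\ln(-\Omega),\qquad X=-D_-/D_+=e^{2\pi i\rho}.
\]

\begin{lem}\label{lem:wkb}
\begin{itemize}
\item[(i)] Near $\mathcal A$ and near each point of $\cT\setminus\cS$, $y$ is a symbol. It is the period of $p\,dz/z$ around $e_1,0,e_2$, with leading term $v$.
\item[(ii)] Near each point of $\cT$ with $A>0$, $D_\pm$ are tame and $\rho$ is a symbol. It is $(2\pi i)^{-1}$ times the period around $e_2,e_3$, with leading term $n$.
\item[(iii)] Near $V_-$ we have $|\Omega e^{\pm2\pi i\alpha}|\le e^{-c/\eps}$.
\end{itemize}
\end{lem}
\begin{proof}
We work in the rescaled variables. Take $p\sim z^{3/2}$ in the plane cut along $(-\infty,e_3]$, and put $\Phi(z)=\theta(z)+\int_\infty^z(p\,dz/z-d\theta)$. Formally $f_\pm=p^{-1/2}e^{\Phi}$ for $\pm\im z>0$. On each path used for (i) and (ii), the direction of $\sqrt P\,dz/z$ stays a fixed angle away from the imaginary axis. So the same paths serve for all nearby complex parameters.

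(i) Use the vertical line through a point $x\in(e_2,e_3)$. On its upper half, the angles $\theta_j=\arg(z-e_j)$ and $\theta_0=\arg z$ satisfy $0<\theta_1\le\theta_0\le\theta_2<\frac\pi2<\theta_3<\pi$. Hence
\[
\arg(i\sqrt P/z)=\tfrac\pi2+\tfrac12(\theta_1+\theta_2+\theta_3)-\theta_0\in(\tfrac\pi2,\tfrac{5\pi}4),
\]
with the limits $\pi$ and $\frac{3\pi}4$ at the two ends. Evaluating $W[f_+,f_-]$ at $x$ gives $-\Omega\sim\exp(\Phi(x+i0)+\Phi(x-i0))$. The same sum of boundary values vanishes on $(-\infty,e_1)$, so the exponent is the stated period. On $\mathcal A$ we have $\sqrt P/z=\sqrt{z+S}$. There we use the line $\re(z+S)=-\frac14$, which separates $0$ from $-S$.

(ii) On the ray $\arg z=\frac{2\pi}3$ we have $\frac{4\pi}3\le\arg P\le\frac{8\pi}3$. So the expansion of $f_+$ holds down to $z=0$. There $f_+\sim C_+z^{-\alpha}$ and $D_+=2\alpha C_+/\Gamma(1+2\alpha)$. The same applies to $D_-$. In the quotient $D_-/D_+$, the factors $p^{-1/2}$ contribute $-1$. The exponents contribute $\Phi(x-i0)-\Phi(x+i0)$ with $0<x<e_2$, which is the stated period.

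(iii) Use the vertical line through the double root. Apply the WKB estimate for $|\im z|\ge\eta$ and Gronwall's inequality for $|\im z|\le\eta$. In a small enough neighbourhood of $V_-$ this gives $\eps\ln|\Omega|\le v_*(S,0)+C\eta+o(1)$. Since $v_*(S,0)<0$, the claim follows for small $\eta$.
\end{proof}

By Lemma \ref{lem:per}, the expansions on $\cT^\circ$ are related by
\begin{equation}\label{second}
y=\Big[v+\frac1{24}\partial_n\ln\Delta\Big]_{n=\rho}+O(\eps^3),\qquad
\rho=\Big[n-\frac1{24}\partial_v\ln\Delta\Big]_{v=y}+O(\eps^3).
\end{equation}

For real $s,E$ and $\alpha>-\frac12$ we have $|X|=1$. So $\rho$ has a continuous real branch on this whole half-space, and we choose the one in Lemma \ref{lem:wkb}(ii). By \eqref{wr}, $\rho(E_k)\in\mathbb Z+\frac12$. By continuity, $\rho(E_k)$ does not depend on $(s,\alpha)$.

\subsection{The Gamma factors}

Since $\partial_Ev\ne0$, we may use $(S,\eps y,A)$ as coordinates wherever Lemma \ref{lem:wkb}(i) applies. From now on $\alpha_\pm=\alpha_\pm(y)$.

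\begin{lem}\label{lem:tame}
The functions $D_\pm\Gamma_\eps(\alpha_\mp)$ are tame near $\mathcal A$ and near each point of $\cT\setminus\cS$.
\end{lem}
\begin{proof}
If $A>0$, use Lemma \ref{lem:wkb}(ii). Otherwise write \eqref{wr} as
\[
\pi D_+D_-^\#=1+e^{2\pi i\alpha_-}.
\]
If $A=0$ and $v\ne0$, the right-hand side and $\Gamma_\eps(\alpha_-)$ are tame, and (T1) applies.

Near $\mathcal A$, the right-hand side vanishes simply on the connected hypersurfaces $\alpha_-=j+\frac12$, $j\in\mathbb Z$. So exactly one of $D_+$, $D_-^\#$ vanishes on each. After shrinking the neighbourhood, we need only those hypersurfaces that contain a real point with $S=-1$, $y=0$, $\alpha=j+\frac12$. At that point Lemma \ref{lem:W} gives $D_+\ne0$ if $j\ge0$, and $D_-^\#\ne0$ if $j<0$. Hence $D_+\Gamma_\eps(\alpha_-)$ and $D_-^\#\Gamma_\eps(-\alpha_-)$ are holomorphic. Their product is $e^{\pi i\alpha_-}/\pi$, and (T1) applies again. The proof for $D_-$ is the same.
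\end{proof}

Put $\hat\lambda_k=\lambda_k/(1-\lambda_k)$ if $s>0>\alpha$, and $\hat\lambda_k=\lambda_k$ otherwise. Let $B_-(n)=B(n)$ and $B_+(n)=B(n)B(n+2\alpha)$.

\begin{pro}\label{pro:spec}
\begin{itemize}
\item[(i)] Near each point of $\cT\setminus\cS$,
\begin{equation}\label{X}
X(y)=\frac{\Gamma(\frac12+\alpha_-)}{\Gamma(\frac12+\alpha_+)}\,e^{2\pi iN(y)},\qquad
N=\Big[\partial_vF_0-\frac1{24}\partial_v\ln\frac\Delta{m_0}\Big]_{v=y}+O(\eps^3).
\end{equation}
At real points with $\alpha>-\frac12$, $\rho=N-\frac1\pi\im\ln\Gamma(\frac12+\alpha_+)$.
\item[(ii)] There is $\eta>0$ such that, for large $\Lambda_0=1/\eps$ and $0\le k\le\eta\Lambda_0$,
\begin{equation}\label{lam}
\hat\lambda_k=\frac{B_\pm(k+1)}{B_\pm(k)}\exp\Big(\Big[\partial_nF_\pm-\frac1{24}\partial_n\ln\frac\Delta{m_\pm}\Big]_{n=k+\frac12}+O(\eps^3)\Big).
\end{equation}
The upper sign is used for $s>0$ and the lower sign for $s\le0$.
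\item[(iii)] For all $s\in\mathbb R$ and $\alpha>-\frac12$, we have $\rho(E_k)=k+\frac12$ and $\lambda_0>\lambda_1>\cdots$.
\end{itemize}
The functions in square brackets are analytic near the sets concerned.
\end{pro}
\begin{proof}
\emph{Away from $\cS$.} By Lemma \ref{lem:tame}, $X\Gamma_\eps(\alpha_+)/\Gamma_\eps(\alpha_-)$ is tame. Its logarithm is a symbol on $\cT^\circ$, hence everywhere by (T2). The first two coefficients are read off on $\cT^\circ$ from \eqref{stir} and \eqref{second}, and the terms in $\ln\eps$ cancel. This proves (i).

\emph{Near $V_+$.} The rotated point $(\xi^2S,\xi\mathcal E,A)$ lies near $\mathcal A$. Let $y'$ be the value of $y$ there, and put $\hat\rho=-\alpha_+(y')$. Then $y'$ is the period of $p\,dz/z$ around $0,e_2,e_3$, and only the leading term of $p\,dz/z$ has a residue at $0$. So $\hat\rho$ and $\rho$ have the same expansion where $A>0$. The sign is checked from $y\approx-\pi E/\sqrt{-s}$ near $\mathcal A$ and $n+\alpha\approx-E/(2\sqrt s)$ near $V_+$.

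By \eqref{rot} and Lemma \ref{lem:tame}, applied with $\alpha$ and with $-\alpha$, the functions
\[
D\,\Gamma_\eps(-\hat\rho),\qquad D_-\Gamma_\eps(\hat\rho+2\alpha),\qquad D_-^\#\Gamma_\eps(\hat\rho)
\]
are tame. The zeros of $D$ near $V_+$ are therefore given by $\hat\rho=k+\frac12$, $k\ge0$. By the bound after \eqref{SL}, there are no zeros with larger $E$, so these are $E_0,E_1,\dots$. Taking $A>0$, we get $\rho(E_k)=k+\frac12$.

Let $M=-\pi e^{-2\pi i\alpha}D_-D_-^\#$. By \eqref{wr}, $M=-X(\Omega-e^{-2\pi i\alpha})$. The function
\[
Me^{-2\pi i\hat\rho}\,\Gamma_\eps(\hat\rho)\Gamma_\eps(\hat\rho+2\alpha)
\]
is tame. On $\cT^\circ$ near $V_+$ we have $v>0$, so $\ln M-2\pi i\hat\rho$ has the same expansion as $y$. By (T2), the logarithm of the displayed function is a symbol near $V_+$. Again \eqref{stir} and \eqref{second} give its first two coefficients.

At $E=E_k$ we have $X=-1$. It follows that $-1/M$ equals the right-hand side of \eqref{lam} with the upper sign, and that
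\[
1/\lambda_k=-M-e^{-2\pi i\alpha}.
\]
Since $v_*>0$ at $V_+$, we have $|M|\ge\min(1,1+2\alpha)e^{c/\eps}$. For $\alpha\ge0$ this proves \eqref{lam}. For $\alpha<0$ use $1/\hat\lambda_k=-M-(1+e^{-2\pi i\alpha})$ and $|1+e^{-2\pi i\alpha}|\le\pi(1+2\alpha)$.

\emph{The rest of $\cS$.} Take a compact arc of $\cS$ from $V_-$ into the neighbourhood of $V_+$ just treated, not containing $V_+$. Near this arc $D_\pm$ are tame. This follows from Lemma \ref{lem:wkb}(ii) where $A>0$, and from Lemma \ref{lem:wkb}(iii), \eqref{wr} and (T1) at $V_-$. By (T2), $\rho$ is a symbol. As $\partial_En\ne0$, we may use $(S,\eps\rho,A)$ as coordinates, with $|\eps\rho|$ small.

By \eqref{wr}, $\Omega D=-iD_+(1+e^{2\pi i\rho})$. Each hypersurface $\rho=j+\frac12$ is connected and enters the neighbourhood of $V_+$. There $D$ vanishes on it exactly when $j\ge0$. So $\Omega\Gamma_\eps(\rho)$ and $D\Gamma_\eps(-\rho)$ are holomorphic with a tame product. By (T1) and (T2), $\ln(-\Omega\Gamma_\eps(\rho))$ is a symbol. Evaluating it at $\rho=k+\frac12$, we obtain \eqref{lam} with the lower sign. Away from $V_\pm$ the two signs are equivalent by \eqref{stir}. This proves (ii).

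Finally, the $\lambda_k$ are distinct and continuous in $s$. By (ii), $\hat\lambda_{k+1}/\hat\lambda_k\to0$ as $s\to+\infty$. This gives the ordering in (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:an}]
We have just seen that $\partial_nF_\pm$ and $\partial_vF_0$ extend analytically, being leading coefficients of symbols. At $n=0$ we have $F_-=F_*$, which is analytic where $r>0$. With $r=\alpha\varrho$, so that $s=\varrho^{-2}-2\alpha\varrho$,
\begin{equation}\label{Fplus}
F_+(s,0,\alpha)=2\alpha^2\ln\varrho+4\alpha^2-\tfrac23\alpha^3\varrho^3-\tfrac43\alpha\varrho^{-3}.
\end{equation}
This is analytic near $V_+$. So $F_\pm$ extend as claimed.

Consequently $F_0$ is analytic at the points of $\cT\setminus\cS$ close to $V_-$. Since $\partial_sF_0=E$ by Lemma \ref{lem:per}, integration in $(s,v)$ at fixed $\alpha$ extends it to all other points with $\alpha=0$.

From $\partial_n^2F=-\kappa$ we get
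\begin{equation}\label{nome}
Q:=e^{-\kappa}=m_\pm e^{\partial_n^2F_\pm},\qquad Q':=e^{-4\pi^2/\kappa}=m_0e^{-4\pi^2\partial_v^2F_0}.
\end{equation}
The period $a$ is analytic and positive near $\cS$, and so is $b$ near $\cT\setminus\cS$. By \eqref{nome} and \eqref{eta}, the quotients $\Delta/m_\pm$ and $\Delta/m_0$ are analytic and positive there, and
\begin{equation}\label{Aform}
\begin{aligned}
(Q;Q)_\infty A_\pm&=2^{-1/6}(m_\pm/\Delta)^{1/24}e^{-\partial_n^2F_\pm/24},\\
(Q';Q')_\infty A_0&=2^{-1/6}(m_0/\Delta)^{1/24}e^{\pi^2\partial_v^2F_0/6}.
\end{aligned}
\end{equation}

Under scaling, $A_\pm$, $A_0$, $Q$ and $Q'$ are invariant. The functions $F_\pm$, $F_0$ are multiplied by $t^2$, up to $t^2\ln t$ times a quadratic form in $(n,\alpha)$ or $(v,\alpha)$. So the neighbourhoods may be taken scale-invariant.
\end{proof}

The scaling also shows that the $j$-th derivatives in $n$ or $v$ of $F_\pm,F_0$ are $O(\eps^{j-2})$ for $j\ge3$. Those of $Q$, $Q'$, and the logarithms of $A_\pm$, $A_0$, $\Delta/m_\pm$, $\Delta/m_0$, are $O(\eps^j)$ for $j\ge1$. Replacing $P$ by $sz^2+Ez+\alpha^2$ near the origin, one finds that $A_+=1$ at $V_+$ and $A_0=1$ at $V_0$.

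\section{Proofs of main theorems}\label{sec:proofs}

We first prove each case of Theorem \ref{thm:tau} up to a factor that does not depend on $\omega$. We then determine the two factors. Put $y_k=-\ln\lambda_k$.

\subsection{The product in case (b)}

\begin{lem}\label{lem:b}
There is a real function $c(s,\alpha)$ such that, for every fixed $\delta>0$, case (b) of \eqref{main} holds with $\tau$ replaced by $e^{-c(s,\alpha)}\tau$.
\end{lem}
\begin{proof}
Let $x=\ln|\omega|$ and $\eps=1/\Lambda$. The rescaled point with $v=x$ is within $O(\eps)$ of a compact subset of $\cT\setminus\cS$. So \eqref{X} holds uniformly in a square of side $\eta'/\eps$ centred at $y=x$, in which $|Q'|\le1-c_0$ for some $c_0>0$. We shall shrink this square a finite number of times.

\emph{Step 1: the function $X$.} By \eqref{X} and \eqref{nome},
\begin{equation}\label{Xratio}
X(y+\pi i)=X(y-\pi i)\,Q'(y)\big(1+O(\eps^2)\big).
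\end{equation}
We have $X(\bar y)=1/\overline{X(y)}$, and $|X|=1$ on the real axis. Hence $|X|\le1-c_0/2$ on $\im y=2\pi$.

In the strip between these lines, $X$ is holomorphic and bounded by $\exp\eps^{-C}$. The bound is uniform as $\alpha\to-\frac12$, because $|\frac12+\alpha_+|\le|\frac12+\alpha_-|$ there. Seen from the middle of the strip, the harmonic measure of its ends is $O(e^{-c/\eps}\im y)$. So $|X|<1$ for $0<\im y\le2\pi$. By \eqref{Xratio}, $|X|$ then decays geometrically as $\im y$ increases.

In particular $\rho$ is increasing on the real axis. By Proposition \ref{pro:spec}(iii), the zeros of $1+X$ in the square are the points $y_k$ in it. For real $x'$ in the square, other than these points,
\begin{equation}\label{count}
\#\{k:y_k<x'\}=\lfloor\rho(x')+\tfrac12\rfloor=O(\Lambda).
\end{equation}
Applying this for all larger values of $x$ as well, we get
\begin{equation}\label{tail}
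\sum_{y_k\ge x}e^{x-y_k}=O(\Lambda).
\end{equation}

\emph{Step 2: a function with the same zeros as $\tau$.} Let $\mathcal Z=(Q';Q')_\infty Z_0$. Formula \eqref{Aform}, Taylor's theorem and $B(x+1)=(2\pi)^{-1/2}\Gamma(1+x)B(x)$ give
\begin{equation}\label{Zratio}
\mathcal Z(y+\pi i)=\mathcal Z(y-\pi i)\,X(y)\big(1+O(\eps^3)\big).
\end{equation}
For real $x'$, the same computation with logarithms gives $\arg\mathcal Z(x'+\pi i)=\pi\rho(x')+O(\eps^3)$. With $J=\lfloor\eps^{-1/2}\rfloor$, set
\[
U(y)=\mathcal Z(y)\prod_{j=0}^J\big(1+X(y+(2j+1)\pi i)\big)\big(1+X(y-(2j+1)\pi i)^{-1}\big).
\]
By \eqref{wr} and Lemma \ref{lem:tame}, $1+X$ is $D\,\Gamma(\frac12+\alpha_-)$ times a function without zeros or poles. Also $G(1+\alpha_\mp)\Gamma(1+\alpha_\mp)=G(2+\alpha_\mp)$. So $U$ is holomorphic for $|\im y|\le\pi+1$, with simple zeros at the points $y_k\pm\pi i$ and no others. By \eqref{prod},
\[
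h(y)=\ln\big(\tau(s;\alpha,e^y)/U(y)\big)
\]
is holomorphic there, and we take it real on the real axis. By \eqref{count} and \eqref{tail}, $\im h=O(\eps^{-2})$ for $|\im y|\le\pi$.

Let $y\to x'+\pi i$ from below. The argument of $\tau$ tends to $\pi\#\{k:y_k<x'\}$. The argument of the factor $1+X(y-\pi i)^{-1}$ tends to $\pi\lfloor\rho+\frac12\rfloor-\pi\rho$. The other factors of the product form conjugate pairs, except for one that is $1+O(e^{-cJ})$. Hence $\im h=O(\eps^3)$ on $\im y=\pm\pi$. The ends of the strip have exponentially small harmonic measure, so this bound holds in the middle of the strip as well.

By \eqref{Zratio} and telescoping, $U(y+\pi i)=U(y-\pi i)(1+O(\eps^3))$ for $|\im y|\le1$. This extends the bound on $\im h$ to $|\im y|\le\pi+1$. Therefore
\[
h'(y)=O(\Lambda^{-3}),\qquad|\im y|\le\pi .
\]
Changing $J$ by a bounded factor changes $h$ by $O(e^{-cJ})$. We may thus integrate this estimate up to $x=+\infty$. It follows that $h$ has a limit $c(s,\alpha)$ there, and that $h=c(s,\alpha)+O(\Lambda^{-2})$.

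\emph{Step 3: the theta function.} Let $y=\ln\omega$ and $x_\pm=X(y\pm\pi i)^{\pm1}$. Then $|x_\pm|\le1$. By \eqref{Xratio} and \eqref{Zratio},
\[
x_+x_-=Q'\big(1+O(\eps^2)\big),\qquad x_\pm=\frac{T_{\pm1}}{T_0}\big(1+O(\eps)\big).
\]
By \eqref{Xratio}, the $j$-th factors of $U$ equal $1+x_\pm Q'^{\,j}+O(\eps j^2e^{-cj})$. Now \eqref{jacobi} gives $U=T_0(\Theta+O(\eps))$.
\end{proof}

\subsection{The product in case (a)}

Let $\tau_*$ be the value of $\tau$ at $\hat\omega=0$.

\begin{lem}\label{lem:a}
If $\delta$ is small, case (a) of \eqref{main} holds with $\tau$ replaced by $\tau Z(0)/\tau_*$.
\end{lem}
\begin{proof}
In this case $\Lambda\asymp\Lambda_0=1/\eps$. By \eqref{prod}, $\tau=\tau_*\prod_k(1+\hat\omega\hat\lambda_k)$. Regard $Q$ as a function of $n$, and shrink $\eta$ so that $0<Q(k)\le Ck\eps\le\frac14$ for $1\le k\le\eta\Lambda_0$. For these $k$, formulas \eqref{lam} and \eqref{nome} give
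\begin{equation}\label{ratio}
\hat\lambda_k/\hat\lambda_{k-1}=Q(k)\big(1+O(\eps^2)\big).
\end{equation}
Sum the logarithms in \eqref{lam} by the midpoint Euler--Maclaurin formula, and use \eqref{Aform} and $Q(0)=0$. This gives
\begin{equation}\label{EM}
\prod_{j<k}\hat\lambda_j=(Q(k);Q(k))_\infty\frac{Z(k)}{Z(0)}\big(1+O(\eps^2)\big).
\end{equation}

By \eqref{lam} and \eqref{ratio}, $-\ln\hat\lambda_k\ge v_*+k-o(\Lambda_0)$ for $k=\lfloor\eta\Lambda_0/2\rfloor$. So for $\delta<\eta/4$ we have $\ell\le\eta\Lambda_0/2$. By \eqref{tail}, the factors with $k>\eta\Lambda_0$ then contribute $1+O(e^{-c/\eps})$. Write
\[
\tau=\tau_*\,\hat\omega^\ell\prod_{k<\ell}\hat\lambda_k\ \prod_{k\ge\ell}(1+\hat\omega\hat\lambda_k)\prod_{k<\ell}\Big(1+\frac1{\hat\omega\hat\lambda_k}\Big).
\]
Put $x_+=\hat\omega\hat\lambda_\ell$ and $x_-=1/(\hat\omega\hat\lambda_{\ell-1})$, with $x_-=0$ if $\ell=0$. By \eqref{EM}, $x_\pm=(T_{\pm1}/T_0)(1+O(\eps))$, and these numbers are bounded by the choice of $\ell$.

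Let $Q=Q(\ell)$. By \eqref{ratio}, $x_+x_-=Q(1+O(\eps^2))$, and the $j$-th factors of the last two products are $1+x_\pm Q^j+O(\eps j^22^{-j})$. The last product may be extended to all $j\ge0$, because $Q^\ell=O(\eps)$ when $\ell\ge1$. The lemma follows from \eqref{EM} and \eqref{jacobi}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tau}}

\emph{Step 1: comparison of the two cases.} Take $\omega=e^v$ with $v=v_*+\delta\Lambda_0$, and let $\eps=1/\Lambda_0$ be small. Then $n$, $|\alpha_\pm|$ and, for $s>0$, $n+2\alpha$ are of order $\Lambda_0$. We may therefore use
\begin{equation}\label{barnes}
B(x)=x^{-1/12}e^{g(x)+\zeta'(-1)}\big(1+O(1/x)\big).
\end{equation}
Let $\mathcal M=e^{2\zeta'(-1)}B(2\alpha)^{-1}(4/\Delta)^{1/12}(\pi/a)^{1/2}e^{F+nv}$, evaluated at this point. For $\alpha<0$ all quantities are continued analytically in $\alpha$. Up to a factor $1+O(\eps)$, and for $|m|\le1$,
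\[
T_m=\mathcal M\,e^{-\kappa(\ell+m-n)^2/2}\ \text{ in case (a)},\qquad
T_m=\mathcal M\sqrt{2\pi/\kappa}\;e^{2\pi imn-2\pi^2m^2/\kappa}\ \text{ in case (b)}.
\]
For an exactly Gaussian sequence, $T_0\Theta=\sum_{m\in\mathbb Z}T_m$. The two sums are positive, and they are equal by Poisson's formula. Lemmas \ref{lem:b} and \ref{lem:a} now give
\begin{equation}\label{match}
\ln\big(\tau_*/Z(0)\big)=c(s,\alpha)+O(1/\Lambda_0).
\end{equation}
It remains to show that $c(s,\alpha)=0$.

\emph{Step 2: $c$ does not depend on $s$.} Fix $\alpha$, keep $s$ in a compact interval, and let $k\to\infty$. The rescaled point tends to the point where $P=z^3-z$. There $\kappa=2\pi$, and \eqref{stir} applies in \eqref{X}.

Hence $y_j=Y(s,j+\frac12)$ for $|j-k|\le c_1k$, where $Y(s,n)=v(s,n)+O(1/k)$ is holomorphic for $|s|\le c_1k^{2/3}$ and $|n-k|\le2c_1k$. Likewise $E_k=E(s,k+\frac12)+O(k^{-2/3})$. By Cauchy's estimates and Lemma \ref{lem:per},
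\[
Y_s\asymp k^{1/3},\quad Y_{ss}=O(k^{-1/3}),\quad Y_{sn}=O(k^{-2/3}),\quad Y_n=2\pi+o(1),\quad Y_{nn}=O(k^{-1}).
\]
Put $L_k(s)=\ln\tau(s;\alpha,0)-\sum_{j<k}y_j-\frac12y_k$. Then \eqref{prod} becomes
\begin{equation}\label{Lk}
\tau(s;\alpha,e^y)=2e^{L_k+(k+\frac12)y}\cosh\frac{y-y_k}2\prod_{j>k}(1+e^{y-y_j})\prod_{j<k}(1+e^{y_j-y}).
\end{equation}
Insert this into the identity $\tau_{ss}=2E_k\tau_s$ of Proposition \ref{pro:prod}. With primes denoting $\partial_s$, we get
\[
E_k=L_k'+\frac{y_k''}{2y_k'}+\sum_{j>k}\frac{y_j'}{e^{y_j-y_k}-1}-\sum_{j<k}\frac{y_j'}{e^{y_k-y_j}-1}.
\]
The terms $j=k\pm l$ with $l\le c_1k$ cancel up to $O(k^{-2/3}l^2e^{-l})$. The remaining terms have an exponentially small sum, since $y_j'=O(1+j^{1/3})$. As $E=\partial_sF$, we obtain
\begin{equation}\label{Lk1}
\partial_s\big[L_k(s)-F(s,k+\tfrac12,\alpha)\big]=O(k^{-2/3}).
\end{equation}

Next take $y=y_k$ in \eqref{Lk}, and compare with Lemma \ref{lem:b} and \eqref{barnes}. The two products in \eqref{Lk} converge to a positive limit that does not depend on $s$. So does $\Theta$, because $n=k+\frac12+O(1/k)$ at $v=y_k$. The quantities $\Delta$ and $b$ depend on $s$ only through factors $1+o(1)$. Finally, $F+ny_k$ is stationary in $n$ at that point. Hence
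\[
L_k(s)=c(s,\alpha)+F(s,k+\tfrac12,\alpha)+C_k+o(1),
\]
with $C_k$ independent of $s$. Integrating \eqref{Lk1} and letting $k\to\infty$, we conclude that $c(s,\alpha)=c(0,\alpha)$.

\emph{Step 3: the value of $c$.} Fix $\alpha$ and let $s\to+\infty$. In \eqref{Fplus} we have $\varrho^{-3}=s^{3/2}+3\alpha+o(1)$, and $A_+\to1$. Therefore
\[
\ln Z_+(0)=-\tfrac43\alpha s^{3/2}-\alpha^2\ln s+o(1).
\]
By \eqref{det} and the normalization of $I_2$, $\ln\tau_*$ has the same expansion. Now \eqref{match} and Step 2 give $c(s,\alpha)=0$. Returning to \eqref{match}, we get $\tau_*=Z(0)(1+O(1/\Lambda_0))$ uniformly. Lemmas \ref{lem:b} and \ref{lem:a} complete the proof. \qed

\subsection{Proofs of Theorem \ref{thm:int} and Corollary \ref{cor}}

Let $\omega\ge0$. In case (a), the arguments of $\Theta$ lie in $[0,1]$ and their product is at most $\frac12$. In case (b), they are complex conjugates of modulus at most $1-c$. By \eqref{jacobi}, $\Theta\asymp1$ in both cases. Theorem \ref{thm:int} follows from Theorem \ref{thm:tau} and Lemma \ref{lem:I1}.

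For Corollary \ref{cor}(i), note that $\ell=0$ and $\Theta=1$. On $\cS$, with $d=r+\alpha^2/r^2$, we have $a=\pi d^{-1/2}$ and $\Delta/n=8rd^{7/2}$. So $A_-=(4r^3+4\alpha^2)^{-1/24}$.

For (ii), put $v=2\pi\nu$. By Proposition \ref{pro:an} and scaling, $F_0-\frac12(3\nu^2+\alpha^2)\ln|s|$ is $|s|^3$ times an analytic function of $(\alpha,\nu)|s|^{-3/2}$ near $0$. Also $\ln A_0$ and $T_{\pm1}/T_0$ are $O((|\alpha|+|\nu|)|s|^{-3/2})$. Comparison with \eqref{old1} for fixed parameters identifies the Taylor polynomial of degree two of that analytic function. The Taylor remainder gives the stated error.

Part (iii) is case (b) combined with \eqref{barnes}, as in Step 1 above. \qed

\appendix
\section{Propagation of asymptotic expansions}

\begin{lem}\label{lem:vit}
Let $h_\eps$ be holomorphic on a domain $\mathcal D\subset\mathbb C^d$, with $h_\eps=O(\eps^{-C})$ on each compact subset. Suppose that $h_\eps\sim\sum_{j\ge0}\eps^{2j-1}h_j$ uniformly on a ball $\mathcal D_0\Subset\mathcal D$. Then the $h_j$ extend holomorphically to $\mathcal D$, and the expansion holds locally uniformly there.
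\end{lem}
\begin{proof}
Let $\mathcal K\subset\mathcal D$ be compact. Apply the three circles theorem along chains of balls. This gives $\mu\in(0,1)$ and a compact set $\mathcal K'\subset\mathcal D$ such that every holomorphic $f$ satisfies
\[
\|f\|_{\mathcal K}\le\|f\|_{\mathcal D_0}^{\mu}\|f\|_{\mathcal K'}^{1-\mu}.
\]
Fix $j<N$. By solving a Vandermonde system, choose constants $c_i$ such that
\[
f_\eps:=\eps^{1-2j}\sum_{i<N}c_ih_{\eps/2^i}=h_j+O(\eps^{2(N-j)})\quad\text{on }\mathcal D_0 .
\]
Then $f_\eps-f_{\eps/2}=O(\eps^{2\mu(N-j)-C_j})$ on $\mathcal K$, with $C_j$ independent of $N$. For large $N$, the functions $f_\eps$ converge on $\mathcal K$ along a dyadic sequence. Exhausting $\mathcal D$ by subdomains containing $\mathcal D_0$, we obtain the extension of $h_j$.

The same inequality now shows that $h_\eps-\sum_{j<N}\eps^{2j-1}h_j=O(\eps^{2\mu N-C'})$ on $\mathcal K$. Since $N$ is arbitrary, the lemma follows.
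\end{proof}

\section{Identities for the periods}

Let $\mathsf m=(e_2-e_1)/(e_3-e_1)$, and let $\mathrm K$ be the complete elliptic integral as a function of the parameter. Then
\[
a=2\mathrm K(1-\mathsf m)/\sqrt{e_3-e_1},\qquad b=2\mathrm K(\mathsf m)/\sqrt{e_3-e_1}.
\]
The classical product formula for the modular discriminant reads
\begin{equation}\label{eta}
Q\,(Q;Q)_\infty^{24}=16\Delta\,(a/2\pi)^{12},\qquad Q'\,(Q';Q')_\infty^{24}=16\Delta\,(b/2\pi)^{12}.
\end{equation}

\begin{lem}\label{lem:per}
At fixed $n$ and $\alpha$ we have $\partial_sv=2\pi/a$ and $\partial_sF=E$. If $v^{(1)}$ and $n^{(1)}$ are the contributions of the second term of \eqref{wkb} to $y$ and $\rho$, then
\[
v^{(1)}-\kappa n^{(1)}=\tfrac1{24}\partial_n\ln\Delta .
\]
\end{lem}
\begin{proof}
By Legendre's relation,
\[
\partial_sv\big|_n=\frac ba\int_{e_2}^{e_3}\frac{z\,dz}{\sqrt{-P}}-\int_{e_1}^{e_2}\frac{z\,dz}{\sqrt P}=\frac{2\pi}a=-\partial_nE .
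\]
On $\cS$ we have $E=r^2-2\alpha^2/r=\partial_sF_*$. Hence $\partial_sF=E$.

Modulo exact forms, the second term of $p\,dz/z$ equals
\[
\frac{\vartheta^2P}{48P^{3/2}}\frac{dz}z\equiv-\frac{sz+E}{24P^{3/2}}\,dz .
\]
With $\mathcal V=s\partial_E+E\,\partial/\partial(\alpha^2)$, this gives $v^{(1)}=\frac16\mathcal Vv_E$ and $n^{(1)}=\frac16\mathcal Vn_E$. Since $v_E=\kappa n_E$, we get $v^{(1)}-\kappa n^{(1)}=\frac16n_E\mathcal V\kappa$.

Now use $\frac d{d\mathsf m}\frac{\mathrm K(\mathsf m)}{\mathrm K(1-\mathsf m)}=\frac\pi{4\mathsf m(1-\mathsf m)\mathrm K(1-\mathsf m)^2}$ and $\mathcal Ve_j=-(se_j+E)/P'(e_j)$. They give
\[
n_E^2\,\mathcal V\kappa=\frac1{2(e_3-e_1)}\,\mathcal V\ln\frac{e_2-e_1}{e_3-e_2}=\frac12\sum_j\frac{se_j+E}{P'(e_j)^2}.
\]
On the other hand, since $\sum_j1/P'(e_j)=0$,
\[
\partial_E\ln\Delta=-\sum_j\frac{e_jP''(e_j)}{P'(e_j)^2}=2\sum_j\frac{se_j+E}{P'(e_j)^2}.
\]
Therefore $v^{(1)}-\kappa n^{(1)}=\partial_E\ln\Delta/(24n_E)$, as claimed.
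\end{proof}

\begin{thebibliography}{99}
\bibitem{BLMST} G. Bonelli, O. Lisovyy, K. Maruyoshi, A. Sciarappa and A. Tanzini, On Painlev\'e/gauge theory correspondence, Lett. Math. Phys. 107 (2017).
\bibitem{Bo1} T. Bothner, From gap probabilities in random matrix theory to eigenvalue expansions, arXiv:1509.07159.
\bibitem{Bo2} T. Bothner, Transition asymptotics for the Painlev\'e II transcendent, Duke Math. J. 166 (2017).
\bibitem{BB} T. Bothner and R. Buckingham, Large deformations of the Tracy--Widom distribution I. Non-oscillatory asymptotics, Comm. Math. Phys. 359 (2018).
\bibitem{DXZ} D. Dai, S.-X. Xu and L. Zhang, On integrals of the tronqu\'ee solutions and the associated Hamiltonians for the Painlev\'e II equation, arXiv:1908.01532.
\bibitem{DIK} P. Deift, A. Its and I. Krasovsky, Asymptotics of the Airy-kernel determinant, Comm. Math. Phys. 278 (2008).
\bibitem{DT} P. Dorey and R. Tateo, On the relation between Stokes multipliers and the T--Q systems of conformal field theory, Nuclear Phys. B 563 (1999).
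\bibitem{EM} B. Eynard and M. Mari\~no, A holomorphic and background independent partition function for matrix models and topological strings, J. Geom. Phys. 61 (2011).
\bibitem{ILTZ} N. Iorgov, O. Lisovyy, N. Tamarin and Yu. Zhuravlov, Painlev\'e II connection problem revisited, arXiv:2610.28227.
\bibitem{IIKS} A. Its, A. Izergin, V. Korepin and N. Slavnov, Differential equations for quantum correlation functions, Internat. J. Modern Phys. B 4 (1990).
\bibitem{IKO} A. Its, A. Kuijlaars and J. \"Ostensson, Asymptotics for a special solution of the thirty fourth Painlev\'e equation, Nonlinearity 22 (2009).
\bibitem{ILP} A. Its, O. Lisovyy and A. Prokhorov, Monodromy dependence and connection formulae for isomonodromic tau functions, Duke Math. J. 167 (2018).
\bibitem{IN} A. Its and V. Novokshenov, The Isomonodromic Deformation Method in the Theory of Painlev\'e Equations, Lecture Notes in Math. 1191, Springer, 1986.
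\bibitem{Ma} D. Masoero, Poles of int\'egrale tritronqu\'ee and anharmonic oscillators. A WKB approach, arXiv:0909.5537.
\bibitem{Ol} F. W. J. Olver, Asymptotics and Special Functions, Academic Press, 1974.
\bibitem{SB} K. Schmidt and R. Buckingham, Large-parameter asymptotics of generalized Hastings--McLeod functions, arXiv:2404.08142.
\bibitem{Si} Y. Sibuya, Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient, North-Holland, 1975.
\bibitem{TW} C. Tracy and H. Widom, Level-spacing distributions and the Airy kernel, Comm. Math. Phys. 159 (1994).
\bibitem{WX} D. Wang and S.-X. Xu, The Tracy--Widom distribution for $\beta=2n$ and the matrix Painlev\'e II equation, arXiv:2612.26475.
\bibitem{WXZ} X.-B. Wu, S.-X. Xu and Y.-Q. Zhao, Gaussian unitary ensemble with boundary spectrum singularity and $\sigma$-form of the Painlev\'e II equation, Stud. Appl. Math. 140 (2018).
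\end{thebibliography}

\end{document}
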